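\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sd}{\mathcal{D}}
\newcommand{\vph}{\varphi}
\newcommand{\oh}{\tfrac12}

\begin{document}

\title{On the complete classification of $N=1$ super-equations of
weight one half and their nilpotent recursion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify by their polynomial symmetries all coupled nonlinear $N=1$
boson$+$fermion systems in which both super-fields and the even time
derivative have weight~$\oh$. No bound is put on the weight or order of a
symmetry. The system $f_t=-\alpha fb$, $b_t=b^2+\sd f$, $\alpha\ne0$, has
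infinitely many symmetries exactly when $\alpha$ is a positive rational
number; for every other $\alpha$ we determine its symmetry algebra. Just
three further systems have infinitely many symmetries, and one of them is
absent from the earlier lists. For each positive rational $\alpha$ we
construct two local recursion operators of square zero that generate
symmetries of unbounded order. This solves a problem of Kiselev and Wolf.
We also prove, in the polynomial class, their conjecture on the uniqueness
of a conservation law.

\noindent 2020 MSC: 35Q53, 37K10, 58A50.

\noindent\textit{Key words and phrases}: Symmetry classification,
supersymmetric systems, nilpotent recursion operators.
\end{abstract}

\paragraph*{Introduction.}
We study the problem of finding all scaling-invariant evolutionary
super-systems with weights $[f]=[b]=\oh$, $[t]=-\oh$, $[x]=-1$ that have
symmetries other than translations. Here $f$ is a fermionic super-field,
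$b$ is a bosonic one, the time $t$ is even, and
$\sd=D_\theta+\theta D_x$, so that $\sd^2=D_x$. Throughout, we write
\[
p=\sd f,\qquad q=\sd b .
\]

Homogeneity forces $f_t=\beta q-\alpha fb$, $b_t=\delta p+\gamma b^2$; we
take the coefficients in $\CC$. By the axioms of Sokolov and Sorin
(see~\cite{KW06}), the system is nonlinear and each equation involves both
fields. Rescaling $f$, $b$, and $t$ then gives
\begin{equation}\label{Sys}
f_t=\beta\,\sd b-\alpha fb,\qquad b_t=\sd f+\gamma b^2,
\qquad\beta\in\{0,1\}.
\end{equation}
The pair $(\alpha,\gamma)\ne(0,0)$ matters only up to a common factor, and
$\alpha\neq0$ if $\beta=0$.

Let $\cA$ be the free supercommutative algebra generated by $\sd^rf$ and
$\sd^rb$, $r\ge0$. As in~\cite{KW05,KW07}, a \emph{symmetry} is a solution
$\vph=(F,B)\in\cA^2$ of the linearized system
\begin{equation}\label{Lin}
F_t=\beta\,\sd B-\alpha(bF+fB),\qquad B_t=\sd F+2\gamma bB .
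\end{equation}
Both parities are counted. An even symmetry ($F$ odd, $B$ even) is a flow
$f_s=F$, $b_s=B$. It defines a derivation $a\mapsto\vph(a)$ of $\cA$ that
commutes with $\sd$ and $D_t$. An odd symmetry defines the odd derivation
$f\mapsto F$, $b\mapsto-B$, and it becomes even when multiplied on the right
by an odd constant. The translations $(f_t,b_t)$ and $(f_x,b_x)$ are always
symmetries.

Kiselev and Wolf~\cite{KW05} examined this class by computer under the
bound $[s]\ge-5$. They found two systems with $\beta=1$, and the system
\begin{equation}\label{Quad}
f_t=-\alpha fb,\qquad b_t=b^2+\sd f
\end{equation}
for $\alpha=1,2,4$. In~\cite{KW07} they enlarged this triplet to fourteen
values of $\alpha$ that admit an additional symmetry within the same bound,
listing recursions for $\alpha=1,2,4$. That paper also treats odd time, which
we do not consider. The two systems with $\beta=1$ are related to the
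Burgers equation~\cite{KW06,KW07,KKW}. Classifications in all orders are
known for scalar equations with a linear leading term, both
bosonic~\cite{SW} and supersymmetric~\cite{TW}. We use their symbolic method
for $\beta=1$. For $\beta=0$ the linear part of~\eqref{Sys} is nilpotent,
and we use first integrals and an action of $\mathfrak{sl}_2$ instead.

\begin{theorem}
\textup{(a)} The dimension of the space of symmetries of~\eqref{Sys} is
given in Table~I.

\textup{(b)} For every positive rational $\alpha$, system~\eqref{Quad} has
commuting symmetries of unbounded order and a local super-recursion. It also
has local recursion operators $R_1$, $R_2$ with $R_1^2=R_2^2=0$ such that the
symmetries $(R_1R_2)^i(f_t,b_t)$ have unbounded order.

\textup{(c)} For the system $f_t=\sd b+fb$, $b_t=\sd f$, every conservation
law $\rho_t=\sd\sigma$ with $\rho,\sigma\in\cA$ is a multiple of $b_t=\sd f$
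up to a trivial one.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|}
\hline
System & Parameters & Dimension\\ \hline
$f_t=\sd b,\ \ b_t=\sd f+b^2$ & & $\infty$\\
$f_t=\sd b+fb,\ \ b_t=\sd f$ & & $\infty$\\
\eqref{Sys} with $\beta=1$ & $\alpha\gamma\neq0$ & $2$\\ \hline
$f_t=-fb,\ \ b_t=\sd f$ & & $\infty$\\ \hline
$f_t=-\alpha fb,\ \ b_t=b^2+\sd f$ & $\alpha\in\mathbb{Q}$, $\alpha>0$ & $\infty$\\
 & $\alpha=-2/N$, $N=1,3,4,5,\dots$ & $2+2^{N-1}$\\
 & $\alpha=-1$ & $5$\\
 & all other $\alpha\neq0$ & $2$\\ \hline
\end{tabular}

\smallskip Table~I.
\end{center}

The first two rows are the known systems. Part~(b) answers the question
that closes~\cite{KW05} and is repeated in~\cite[Problem~6]{KW07}. Part~(c)
was conjectured in~\cite[\S2]{KW05}. The four sections below prove the
theorem.

\paragraph*{1. The systems of Burgers type.}
Let $\beta=1$. The elements $D_t^rf$, $D_t^rb$ are obtained from $\sd^rf$,
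$\sd^rb$ by a triangular change of variables, so they generate $\cA$ freely.
In this section, the degree is counted in these generators. We have
$\sd f=b_t-\gamma b^2$ and $\sd b=f_t+\alpha fb$. Applying $\sd$ again and
putting $\mu=\alpha-2\gamma$, we get
\begin{equation}\label{XFlow}
\begin{aligned}
f_x&=f_{tt}+\mu bf_t+\alpha fb_t-2\alpha\gamma fb^2,\\
b_x&=b_{tt}+\mu bb_t-\alpha\gamma b^3-\alpha ff_t .
\end{aligned}
\end{equation}
A polynomial of fixed degrees in $f$ and $b$, of total degree $r$, is encoded
by its \emph{symbol}~\cite{SW,TW}. This is a polynomial in $k_1,\dots,k_r$
that is skew-symmetric in the variables attached to $f$ and symmetric in those
attached to $b$. The derivative $D_t$ multiplies the symbol by $\sum k_i$, and
the degree-preserving part of $D_x$ multiplies it by $\sum k_i^2$.

\subparagraph*{Case $\alpha=0$, $\gamma=1$.}
Here $b_x=b_{tt}-2bb_t$, and the operator $D_t-b$ preserves the solutions of
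$W_x=W_{tt}-2bW_t$. Every solution gives a symmetry $(\sd W,W_t)$. The choice
$W=(D_t-b)^n(1)$, $n\ge1$, yields the classical Burgers hierarchy.

\subparagraph*{Case $\alpha=-1$, $\gamma=0$.}
This system is related to the Burgers equation on an associative
algebra~\cite{KW06,KW07}. For completeness, we exhibit its hierarchy. Let an
even $a$ and an odd $c$ satisfy
\begin{equation}\label{AC}
\sd a=c_t-bc,\qquad \sd c=a_t+fc .
\end{equation}
Applying $\sd$ to the second relation gives $c_{tt}=c_x+bc_t+f\,\sd c$, so
$(c_t,\sd c)$ is a symmetry. The pair
\[
\tilde a=a_t-\oh(ab+cf),\qquad \tilde c=c_t-\oh(af+cb)
\]
satisfies~\eqref{AC} again. Indeed, the two sides of the first and of the
second relation have, respectively, the common values
\begin{gather*}
c_{tt}-\tfrac32bc_t+\oh(b^2-b_t)c-\oh(af)_t+\oh abf,\\
a_{tt}-\oh(ab)_t+\tfrac32fc_t+\oh(f_t-bf)c .
\end{gather*}
Starting from $(a,c)=(b,f)$, we obtain $c=D_t^nf+\cdots$ for every $n$, and
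hence infinitely many symmetries.

Now we prove part~(c). Trivial conservation laws are sums of constant pairs
and pairs $(\rho,\sigma)=(\sd\eta,\eta_t)$. Let $\rho_t=\sd\sigma$ be
homogeneous of positive weight. If $\sigma=\eta_t$, then
$(\rho-\sd\eta)_t=0$ and the law is trivial. Otherwise, after subtracting a
trivial law, we may assume that the part $\sigma_r$ of $\sigma$ of lowest
degree $r$ is not in $D_t\cA$. Since $\sigma_x=(\sd\rho)_t$, the symbols of
$\sigma_r$ become divisible by $\sum k_i$ after multiplication by
$\sum k_i^2$. For $r\ge2$ these two polynomials are coprime, which would give
$\sigma_r\in D_t\cA$. Thus $r=1$, and homogeneity gives $\sigma=c_1f+c_2b$.
Then $\rho_t=c_1b_t+c_2(f_t-fb)$. Since $fb\notin D_t\cA$, we have $c_2=0$ and
$\rho=c_1b$.

\subparagraph*{Case $\alpha\gamma\neq0$.}
Let $\vph\ne0$ be a symmetry of definite weight and parity. It is also a
symmetry of~\eqref{XFlow}, so the symbols of its lowest-degree part are
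annihilated by $(\sum k_i)^2-\sum k_i^2$. That degree is therefore at most
one. Nonzero constants do not solve~\eqref{Lin}, so $\vph$ has a nonzero
linear part. By~\eqref{Lin}, up to a factor this part is $(D_t^nf,D_t^nb)$ if
$\vph$ is even and $(D_t^nb,D_t^nf)$ if $\vph$ is odd.

Let $\vph$ be even. Then $n\ge1$, because $(f,b)$ is not a symmetry. When all
$D_t^rf$ are set to zero, $B$ becomes a symmetry $D_t^nb+\cdots$ of the
equation $b_x=b_{tt}+\mu bb_t-\alpha\gamma b^3$. Without the cubic term this
is the Burgers or heat equation, which has a symmetry with the same linear
part. The determining equations in degree two show that the two symmetries
have equal quadratic parts. In degree three they show that the difference of
the cubic parts has a symbol $S$ with
\[
\Bigl[\bigl(\textstyle\sum k_i\bigr)^2-\sum k_i^2\Bigr]S=
-\alpha\gamma\Bigl[\bigl(\sum k_i\bigr)^n-\sum k_i^n\Bigr].
\]
At $(k_1,k_2,k_3)=(2,2,-1)$ this gives $3^n=2^{n+1}+(-1)^n$, which is false
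for $n\ge3$. So $n$ is $1$ or $2$. Subtracting a translation removes the linear
part of $\vph$, and therefore leaves zero.

Let $\vph$ be odd. The square of the corresponding derivation is an even
symmetry with linear part $-(D_t^{2n}f,D_t^{2n}b)$. Hence $n=1$ and
$\vph=(p+c_1b^2,\ q+c_2fb)$. The coefficient of $fq$ in the first equation
of~\eqref{Lin} gives $c_2=-2\alpha$, while that of $fp$ in the second gives
$c_2=0$. This is a contradiction, so the translations are the only symmetries.

\paragraph*{2. A system with two explicit hierarchies.}
For $\beta=\gamma=0$ we get
\begin{equation}\label{New}
f_t=-fb,\qquad b_t=\sd f ,
\end{equation}
which is not in the tables of~\cite{KW05,KW07}. A pair $(W_t,\sd W)$ is a
symmetry of~\eqref{New} if
\begin{equation}\label{NewLin}
W_{tt}+bW_t+f\,\sd W=0 .
\end{equation}
Put $h=b^2+2p$. Then $q_t=f_x$, $h_t=2fq$, and $\sd h=2(bq+f_x)$.
For $W=fh^i$ we find
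\[
W_t=-fbh^i,\qquad W_{tt}=f(b^2-p)h^i,\qquad f\,\sd W=fph^i .
\]
For $W=qh^i$ we find $W_t=f_xh^i$ and
\[
W_{tt}=-(f_xb+fb_x)h^i+2i\,fqf_xh^{i-1},\qquad
f\,\sd W=fb_xh^i-2i\,fqf_xh^{i-1}.
\]
In both cases~\eqref{NewLin} holds. Thus~\eqref{New} has the symmetries
\[
\bigl(-fbh^i,\ \sd(fh^i)\bigr),\qquad \bigl(f_xh^i,\ \sd(qh^i)\bigr),
\qquad i=0,1,2,\dots
\]
We do not claim a recursion operator for this system.

\paragraph*{3. An infinite multiplet of super-systems.}
We turn to~\eqref{Quad}. We write $a\equiv a'$ if $a-a'$ is a multiple of
$f$; this is equivalent to $fa=fa'$, and it is preserved by $D_t$. Put
\[
h=(\alpha+2)b^2+2p .
\]
From $p_t=-\alpha(pb-fq)$ we obtain
\begin{equation}\label{Darboux}
p_t\equiv-\alpha bp,\qquad h_t\equiv2bh,\qquad (f/p)_t=0 .
\end{equation}
We also have $q_t=2bq+f_x$.

In this section $\alpha=2m/n$, with coprime positive integers $m$, $n$. Define
\[
I=p^nh^m,\qquad \omega=fp^{n-1}h^m,\qquad J=\sd\omega\equiv I .
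\]
By~\eqref{Darboux}, $I_t\equiv0$ and $\omega_t=0$. Hence all $\sd^r\omega$
are first integrals.

\subparagraph*{Symmetries.}
If $K\in\cA$ is even, $K_t=0$, and $\sd K\equiv0$, then
\[
Y[K]=(Kf_t,\ Kb_t),\qquad Z[K]=(Kf_x,\ Kb_x+\sd K\cdot q)
\]
are symmetries. To see this, substitute them in~\eqref{Lin} and cancel $K$
times the equations for the translations. For $Y[K]$, only the term
$\sd K\cdot f_t=0$ remains. For $Z[K]$, the remaining terms are
$\alpha f\,\sd K\cdot q=0$ and $\sd K\,(q_t-2bq-f_x)=0$.

To produce such $K$, consider the operator
\[
\pi(G)=G-fp^{-1}\,\sd G
\]
on $\cA[p^{-1}]$. It vanishes on multiples of $f$, and it commutes with $D_t$
by~\eqref{Darboux}. If $G\in p^2\cA$, then $\pi(G)\in\cA$ and
$\sd\pi(G)=f\,\sd(p^{-1}\sd G)\equiv0$. Therefore $K=\pi(G)$ has the required
properties for every even $G\in p^2\cA$ with $G_t\equiv0$.

The derivation $Y[K]$ acts on $f$, $b$, and $p$ as $KD_t$. Hence it
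annihilates $\omega$, and
\begin{equation}\label{Kill}
Y[K](\sd^r\omega)=0,\qquad r\ge0 .
\end{equation}
Take $G_i=D_x^iJ$ and $K_i=\pi(I^2G_i)$. Since $I\equiv J$ and $Jf/p=\omega$,
\[
K_i=\pi(J^2G_i)=J^2G_i-\omega\,(2\omega_xG_i+J\,\sd G_i)
\]
is a polynomial in the $\sd^r\omega$. By~\eqref{Kill}, the composition
$Y[K_i]\circ Y[K_j]$ sends $f$ and $b$ to $K_iK_jf_{tt}$ and $K_iK_jb_{tt}$.
So the flows $Y[K_i]$ commute. Denote by $a^\circ$ the result of setting all
odd generators in $a$ to zero. Then $K_i^\circ=I^2D_x^iI$, and the orders of
these flows are unbounded.

\subparagraph*{Recursions.}
Let $\vph=(F,B)$ be an even symmetry; odd ones reduce to this case by means of
an odd constant. Put $U=B-Fq/p$ and $V=\sd F-Ff_x/p$. From~\eqref{Lin} we have
\[
(F/p)_t\equiv0,\qquad (\sd F)_t\equiv-\alpha(b\,\sd F-Fq+pB).
\]
Together with $f_{xt}\equiv-\alpha bf_x$, this gives
\[
U_t\equiv2bU+V,\qquad V_t\equiv-\alpha(pU+bV).
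\]
The translation $(f_x,b_x)$ provides the solution $U_0=b_x-f_xq/p$,
$V_0=p_x$. The Wronskian $w=UV_0-VU_0$ satisfies $w_t\equiv(2-\alpha)bw$.
Hence the polynomial
\[
\Delta(\vph)=pw=(pB-Fq)\,p_x-(pb_x-f_xq)\,\sd F+Ff_xb_x
\]
satisfies $\Delta_t\equiv(2-2\alpha)b\Delta$. Now define
\begin{equation}\label{Rec}
R_1\vph=Y\bigl[\pi\bigl(I^2\,\vph(J_x)\bigr)\bigr],\qquad
R_2\vph=Z\bigl[\pi\bigl(p^{4n-2}h^{4m-1}\Delta(\vph)\bigr)\bigr].
\end{equation}
Both arguments of $\pi$ lie in $p^2\cA$, and their $t$-derivatives are
$\equiv0$. So $R_1$ and $R_2$ are linear differential operators with
coefficients in $\cA$ that map symmetries to symmetries.

Relation~\eqref{Kill} gives $R_1^2=0$. For $(F,B)=Z[K]$ we have
$(F,\sd F,B)\equiv K\cdot(f_x,p_x,b_x)$. Hence
$\Delta(Z[K])\equiv K\Delta(f_x,b_x)=0$, and $R_2^2=0$.

It remains to compute the product. Differentiation of $I$ gives
\[
I_x=2(m+n)\,p^{n-1}h^{m-1}E,\qquad E=(b^2+p)p_x+\alpha bpb_x ,
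\]
while $\Delta(Y[K])^\circ=K^\circ pE$ and
$Z[K](J_x)^\circ=(K^\circ I_x)_x$. Consequently,
\[
R_1R_2\,Y[K]=Y[\tilde K],\qquad
\tilde K^\circ=\frac{I^2}{2(m+n)}\,\bigl(I^3I_x^2K^\circ\bigr)_x .
\]
Start from $K=1$. After $i\ge1$ steps, $K^\circ$ is a differential polynomial
in $I$ of order exactly $i+1$. Thus the symmetries $(R_1R_2)^i(f_t,b_t)$ are
nonzero and have unbounded order.

Finally, \eqref{Darboux} shows that $(0,\omega hG)$ solves~\eqref{Lin}
whenever $G_t=0$. Hence $\varSigma\vph=(0,\ \omega h\,\vph(J))$ is a local
recursion that reverses parity. It is nonzero on $(f_x,b_x)$. This proves
part~(b).

\begin{rem}
By~\eqref{Darboux}, the map $(F,B)\mapsto(0,fFp^ih^l)$ is a nilpotent
recursion whenever $\alpha(i+2)=2(l-1)$. For $i=0$ and $l=2,3$ we recover, up
to factors, the zero-order nilpotent operators of~\cite{KW05} for
$\alpha=1,2$. The choice $i=0$, $l=5$ gives one for $\alpha=4$, where none
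was found in~\cite{KW05,KW07}.
\end{rem}

\begin{rem}
Taken literally, the problem on nilpotent recursions has trivial linear
solutions. An example is a pair of uncoupled heat equations with the
operators $E_{12}D_x$ and $E_{21}$, where $E_{ij}$ are matrix units.
Operators~\eqref{Rec} solve it for the nonlinear systems in which it arose.
\end{rem}

\paragraph*{4. The remaining values of $\alpha$.}
Now let $\alpha\ne0$ in~\eqref{Quad} be anything but a positive rational
number. We find all symmetries.

Write $D_t=T_0+T_1$, where the derivations $T_0$, $T_1$ commute with $\sd$ and
\[
T_0f=-\alpha fb,\quad T_0b=b^2,\qquad T_1f=0,\quad T_1b=p .
\]
System~\eqref{Lin} reads $(e_0+e_1)\vph=0$, where
\[
e_0\vph=(T_0F+\alpha bF+\alpha fB,\ T_0B-2bB),\qquad
e_1\vph=(T_1F,\ T_1B-\sd F).
\]
We say that $\vph$ has \emph{type} $(d,j)$ if $F$ has degrees $d+1$ and $j$,
and $B$ has degrees $d$ and $j+1$, in the variables $\sd^rf$ and $\sd^rb$
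respectively. Thus $d,j\ge-1$. The operators $e_0$ and $e_1$ shift the type by
$(0,1)$ and $(1,-1)$, so both raise $2d+j$ by one. It is therefore enough to
consider symmetries of definite weight and parity of the form
\[
\vph=\vph_0+\vph_1+\cdots,\qquad
\vph_i\text{ of type }(d+i,\,j-2i),\quad\vph_0\ne0 .
\]
Then $e_0\vph_0=0$. If $j\le0$, then $\vph=\vph_0$ and also $e_1\vph=0$.

Let $\ell=\partial/\partial b$ act on both components. The commutator
$[\ell,T_0]$ is the scaling $f\mapsto-\alpha f$, $b\mapsto2b$. Hence
$[\ell,e_0]$ acts on type $(d,j)$ as multiplication by
$\lambda=2j-\alpha d$. The usual induction for $\mathfrak{sl}_2$ gives
\begin{equation}\label{SL}
e_0\,\ell^i\vph_0=-i(\lambda-i+1)\,\ell^{i-1}\vph_0 .
\end{equation}
Take the least $i$ with $\ell^i\vph_0=0$. Then $\lambda=i-1$ is a nonnegative
integer and $\ell^\lambda\vph_0\ne0$, so $\lambda\le j+1$. In other words,
\[
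\alpha d\in\mathbb{Z},\qquad j-1\le\alpha d\le2j .
\]
If $d=0$, then $j$ is $0$ or $1$. If $d\ge1$, then $\alpha d$ is a negative
integer, so $(j,\alpha d)$ is $(-1,-2)$ or $(0,-1)$. If $d=-1$, then $\alpha$
is a negative integer. We treat these four cases in turn.

For an even $\phi$, let $\delta_\phi$ be the derivation
$\sd^rf\mapsto\sd^r(\phi f)$ on polynomials in the $\sd^rf$. On such
polynomials, $T_0=-\alpha\delta_b$.

\subparagraph*{Case $d=0$.}
If $j=1$, then $\lambda=2$ and $\ell^2\vph_0=(0,\mathrm{const})$.
By~\eqref{SL}, this determines $\vph_0$ up to a factor, so $\vph_0$ is
proportional to $(-\alpha fb,b^2)$. Subtracting a multiple of $(f_t,b_t)$
from $\vph$ leaves $(0,cp)$, and~\eqref{Lin} gives $c=0$.

If $j=0$, then $e_1\vph=0$ makes $\vph$ proportional to $(\sd^rf,\sd^rb)$.
The condition $e_0\vph=0$ requires $\sd^r(fb)=b\,\sd^rf+f\,\sd^rb$, which
holds only for $r=2$. So this case gives the two translations.

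\subparagraph*{Case $j=-1$, $d=N\ge1$, $\alpha=-2/N$.}
Here $\vph=(0,B)$, where $B$ has degree $N$ in the $\sd^rf$. The conditions
are $fB=0$ and
\begin{equation}\label{Gauge}
\delta_bB=NbB .
\end{equation}
The first follows from the second upon substituting $b=\epsilon f$ with an
odd constant $\epsilon$, since then $bf=0$.

To count the solutions of~\eqref{Gauge}, let $\Omega$ be the algebra of
polynomials in even $x_1,\dots,x_N$ and odd $\theta_1,\dots,\theta_N$. The
symmetric group permutes the pairs $z_a=(x_a,\theta_a)$; let $\Omega^-$ be the
space of alternating elements. For $i\ge0$, put
\[
P_{2i}=\sum_a x_a^i/i!,\qquad P_{2i+1}=\sum_a\theta_ax_a^i/i! .
\]
We use two known facts. The $P_r$ generate the algebra of
invariants~\cite{Sol}. The alternating part of the quotient of $\Omega$ by
the ideal generated by the invariants of positive degree has Hilbert series
$\prod_{i=1}^{N-1}(y^i+z)$, where $y$ and $z$ mark the even and odd
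degrees~\cite{Wal,SwW}. Together they give
\[
\dim\Bigl(\Omega^-\big/\textstyle\sum_{r\ge1}P_r\Omega^-\Bigr)=2^{N-1}.
\]

The Taylor map $g\mapsto g(z_a)=e^{x_aD_x}(g+\theta_a\sd g)$ is
multiplicative. Expand
\[
\Phi=f(z_1)\cdots f(z_N)=\sum_MA_M\,M
\]
over the monomials $M$ of degree $N$ in the $\sd^rf$. Up to nonzero factors,
the $A_M$ are the nonzero alternations of the monomials of $\Omega$, so they
form a basis of $\Omega^-$. Thus $u\mapsto B=\sum_M u(A_M)M$ identifies the
graded dual of $\Omega^-$ with the polynomials of degree $N$. Moreover,
\[
\delta_b\Phi=\sum_ab(z_a)\,\Phi=Nb\,\Phi+\sum_{r\ge1}P_r\,\sd^rb\;\Phi .
\]
So~\eqref{Gauge} holds exactly when $u$ vanishes on $P_r\Omega^-$ for all
$r\ge1$. This case gives $2^{N-1}$ independent symmetries, among them
$(0,fp^{N-1})$.

\subparagraph*{Case $j=0$, $d\ge1$, $\alpha=-1/d$.}
The conditions are
\begin{equation}\label{Three}
\delta_bF=bF+fB,\qquad T_0B=2bB,\qquad T_1B=\sd F .
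\end{equation}
Applying $\ell$ to the first gives $F=fG$, where $G=\ell B/d$ has degree $d$
in the $\sd^rf$. The first condition now says that $B\equiv\delta_bG$, and the
third implies
\begin{equation}\label{DeltaP}
\delta_pG\equiv pG .
\end{equation}

We claim that $d=1$. Observe that $\sd^r(fp)=\nu_r\,p\,\sd^rf+\cdots$, where
the dots stand for terms free of the generator $p$. Here $\nu_r=2$ for odd
$r\ge3$, and $\nu_r=1$ otherwise. For a monomial, let $\nu\ge d$ be the sum of
the $\nu_r$ over its factors $\sd^rf$.

If $G\not\equiv0$, compare the terms of highest degree in $p$
in~\eqref{DeltaP}. This gives $\nu=1$ for the corresponding monomials of $G$.
If $G\equiv0$, then $F=0$ and $B\ne0$. By~\eqref{Three}, the derivation
$T=[T_1,T_0]$ satisfies $TB=2pB$. We have $Tf=-\alpha fp$ and
$Tb=(2+\alpha)pb-\alpha fq$, whence
\[
T(D_x^ib)=(2+\alpha)\,p\,D_x^ib+\cdots,\qquad T(D_x^iq)=2p\,D_x^iq+\cdots .
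\]
A monomial of $B$ of highest degree in $p$ therefore has
$-\alpha\nu+2+\alpha=2$ or $-\alpha\nu+2=2$. Only the first is possible, and
again $\nu=1$. This proves the claim.

Thus $\alpha=-1$, and for some $r$,
\[
F=cf\,\sd^rf,\qquad B=c\,\sd^r(fb)+c'f\,\sd^rb .
\]
If $F=0$, then $T_1B=0$ forces $B=0$. So we may take $c=1$ and $r\ge1$.
Then~\eqref{DeltaP} reads $\sd^r(fp)\equiv p\,\sd^rf$, which holds only for
$r=1,2$. For $r=1$, the third condition in~\eqref{Three} gives $c'=0$, and the
second fails because $T_0B-2bB=-2bfq$. For $r=2$, the third condition gives
$c'=-2$, and all three hold. This case gives the single symmetry
\[
(ff_x,\ f_xb-fb_x),\qquad\alpha=-1 .
\]

\subparagraph*{Case $d=-1$, $\alpha=-k$, $k\in\{1,2,\dots\}$.}
We show that this case does not occur. Here $\vph_0=(F_0,0)$, where
$F_0\neq0$ has degree $j$ in the $\sd^rb$. We have $0\le\lambda=2j-k\le j$,
because $\ell^\lambda F_0\ne0$.

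We pass to the quotient $\cB=\cA/(f,f_x,f_{xx},\dots)$, which inherits $D_t$
and $D_x$. It is freely generated by $b$, $p$, $q$ and their $x$-derivatives.
In $\cB$,
\[
b_t=b^2+p,\quad p_t=kbp,\quad q_t=2bq,\quad h_t=2bh,\qquad h=(2-k)b^2+2p .
\]
The images in $\cB$ of~\eqref{Lin} and of its $\sd$-derivative are
\begin{gather*}
F_t=kbF,\qquad (\sd F)_t=k(qF+b\,\sd F+pB),\\
B_t=2bB+\sd F,\qquad(\sd B)_t=2qB+2b\,\sd B+F_x .
\end{gather*}
Hence $H=2(2-k)bB+2\,\sd F$ satisfies $H_t=2bH+2hB+2kqF$. For
$W=h\,\sd B-qH$ we obtain
\begin{equation}\label{FW}
F_t=kbF,\qquad W_t-4bW=hF_x .
\end{equation}
We assign degree $1$ to $b$, $q$ and their derivatives, and degree $2$ to $p$
and its derivatives. Then $D_t$ raises the degree by one.

\begin{lemma}
In $\CC[b,p]$ the following statements hold.

\textup{(i)} The solutions of $u_t=kbu$ are spanned by $p$ and $h^{k/2}$ if
$k$ is even and $k\ge4$, and by $p$ otherwise.

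\textup{(ii)} For even $k\ge4$, the equation $u_t=4bu$ has no nonzero
homogeneous solution of degree $k+2$.

\textup{(iii)} For even $k\ge4$, the equation $w_t-4bw=h^{k/2+1}$ has no
solution.
\end{lemma}

\begin{proof}
It suffices to consider homogeneous polynomials. We have
\[
(b^ip^l)_t=(i+kl)\,b^{i+1}p^l+i\,b^{i-1}p^{l+1}.
\]
So if $u_t=\kappa bu$, the term $b^ip^l$ of $u$ with least $l$ has
$i+kl=\kappa$. In~(ii) this would give $k+2=i+2l\le4$, which is false.

In~(i), it shows that either $u$ is a multiple of $p$, or
$u=\sum_lu_lb^{k-2l}p^l$ with $u_0\ne0$. In the latter case,
\[
(k-2)l\,u_l+(k-2l+2)\,u_{l-1}=0,\qquad 1\le l\le(k+1)/2,
\]
where $u_l=0$ for $l>k/2$. For $k=2$ this gives $u_0=0$, and for odd $k$ so
does descent from $l=(k+1)/2$. For even $k\ge4$ the solution is determined by
$u_0$, and $h^{k/2}$ is one.

In~(iii), write $w=\sum_lw_lb^{k+1-2l}p^l$ and
$h^{k/2+1}=\sum_lc_lb^{k+2-2l}p^l$. Then
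\[
\bigl(k-3+(k-2)l\bigr)w_l+(k+3-2l)\,w_{l-1}=c_l,\qquad0\le l\le k/2+1,
\]
with $w_{-1}=w_{k/2+1}=0$. Both factors on the left are positive, and the $c_l$
are nonzero and alternate in sign. By induction, each $w_l$ is nonzero and has
the sign of $c_l$. This contradicts $w_{k/2+1}=0$.
\end{proof}

First we show that $F_0$ is a multiple of $b^k$. If $k=2$, then $j$ is $1$ or
$2$. For $j=1$ we have $F=c\,\sd^rb$ and a constant $B$, which
violates~\eqref{Lin}. For $j=2$ we have $\ell^2F_0\ne0$, so $F_0=cb^2$ by
homogeneity.

Let $k\ne2$. Denote by $\cC$ the free supercommutative algebra on even
$a,a',a'',\dots$ and odd $\xi,\xi',\xi'',\dots$, with the derivation
$C\mapsto C'$. On $\CC[b,p]\otimes\cC$ let $D_t$ act on the first factor, and
put $D_x(uC)=u_t\,aC+uC'$. These two derivations commute. Therefore
\[
\Theta\colon\quad b\mapsto b,\quad p\mapsto p,\quad q\mapsto h\xi
\]
extends to a homomorphism $\cB\to\CC[b,p]\otimes\cC$ that commutes with both.
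It sends each $D_x^ip$ to a multiple of $p$, so
$\Theta F|_{p=0}=\Theta F_0|_{p=0}$. At $p=0$ it is triangular:
\[
D_x^{i+1}b\mapsto b^2a^{(i)}+\cdots,\qquad
D_x^iq\mapsto(2-k)b^2\xi^{(i)}+\cdots .
\]
So $\Theta|_{p=0}$ is injective on polynomials in the $\sd^rb$, and
$\Theta F|_{p=0}\ne0$. By~\eqref{FW} and~(i), $k$ is even, $k\ge4$, and
\[
\Theta F=h^{k/2}C_1+pC_2,\qquad C_1,C_2\in\cC,\quad C_1\ne0 .
\]
In $\Theta(hF_x)=h\,(kab\,\Theta F+h^{k/2}C_1'+pC_2')$, the part of degree
$k+2$ in $b$, $p$ is $h^{k/2+1}C_1'$. By~\eqref{FW} and~(iii), $C_1'=0$. Hence
$C_1$ is a constant, and injectivity gives $F_0=cb^k$.

Thus, for any $k$, the polynomial $F$ has degree $k$ and weight $k/2$. Consider
the excess of the weight over half the degree. It is $0$ for $b$ and $p$, it
is $\oh$ for $q$, it is $1$ for $b_x$ and $p_x$, and it is larger for the other
generators of $\cB$. So the image of $F$ lies in $\CC[b,p]$. By~(i), $k$ is
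even, $k\ge4$, and we may assume that $F=h^{k/2}$ in $\cB$. The excess of $W$
is $1$, and $q^2=0$, so $W=v_1b_x+v_2p_x$ with $v_1,v_2\in\CC[b,p]$.
Equation~\eqref{FW} becomes
\[
(v_{1,t}-2bv_1+kpv_2)\,b_x+\bigl(v_{2,t}+v_1+(k-4)bv_2\bigr)p_x
=h\,(h^{k/2})_x .
\]
Put $\tau=v_1b_t+v_2p_t$ and $w=v_1b+2v_2p$. Replacing the free variables
$(b_x,p_x)$ by $(b_t,p_t)$ and then by $(b,2p)$, we get
\[
\tau_t-4b\tau=kb\,h^{k/2+1},\qquad w_t-4bw+\tau=k\,h^{k/2+1}.
\]
Since $\tau$ has degree $k+2$, the first equation and~(ii) give
$\tau=\frac{k}{k-2}h^{k/2+1}$. The second then reads
\[
w_t-4bw=\frac{k(k-3)}{k-2}\,h^{k/2+1},
\]
which contradicts~(iii).

The four cases contribute the two translations, $2^{N-1}$ symmetries when
$\alpha=-2/N$, and one more when $\alpha=-1$. This gives the last three rows
of Table~I and completes the proof of the theorem.\hfill$\square$

\begin{rem}
The theorem explains the earlier lists. For $\alpha=2m/n$, the symmetry
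$(0,\omega h)$ has $[s]=-(m+n)$. For $\alpha=-2/N$, the symmetry
$(0,fp^{N-1})$ has $[s]=1-N$. The restriction $-5\le[s]<-\oh$ selects
\[
\alpha=\tfrac12,\ \tfrac23,\ 1,\ \tfrac43,\ 2,\ 3,\ 4,\ 6,\ 8
\qquad\text{and}\qquad
\alpha=-1,\ -\tfrac23,\ -\tfrac12,\ -\tfrac25,\ -\tfrac13 .
\]
These are exactly the fourteen values of~\cite{KW07}. The five negative ones
have finite-dimensional symmetry algebras. So in this class one additional
symmetry does not imply infinitely many, and neither does any fixed number of
them.
\end{rem}

We leave open the description of the full symmetry algebra of~\eqref{Quad}
for positive rational $\alpha$, and the classification in all orders for odd
time.

\end{document}
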